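\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Afp}{\mathbb{A}_f^{(p)}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mp}{\mathcal{M}^{K^p}_{p\text{-}\mathrm{adic}}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ig}{\mathrm{Ig}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
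\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title[$p$-adic Jacquet--Langlands via Stone--Weierstrass]
{The spectral $p$-adic Jacquet--Langlands correspondence via Stone--Weierstrass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of Serre, Howe proved that $p$-adic modular forms have the
same completed Hecke algebra as continuous $p$-adic automorphic forms on the
definite quaternion algebra of discriminant $p$. We give a short proof, valid
for every prime and every tame level, in which no level structure at $p$
appears. Evaluated on Serre--Tate lifts of a supersingular elliptic curve,
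classical modular forms separate the points of the quaternionic double coset,
so they are dense by the Stone--Weierstrass theorem. The proof uses no
perfectoid spaces, completed cohomology, Galois representations, or classical
Jacquet--Langlands correspondence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a definite quaternion algebra $D/\QQ$ of discriminant $p$.
Write $\Af$ for the finite ad\`eles and $\Afp$ for their prime-to-$p$ part. We
fix an algebra isomorphism $D\otimes\Afp\cong M_2(\Afp)$ and use it to identify
$D^\times(\Afp)$ with $G:=\GL_2(\Afp)$. Given a compact open subgroup
$K^p\leq G$ and a complete valued extension $F$ of $\QQ_p$, the $F$-valued
quaternionic automorphic forms of level $K^p$ are
\[ \calA_F^{K^p}:=\Cont\big(D^\times(\QQ)\bs D^\times(\Af)/K^p,\,F\big). \]
Including the connected group $D^\times(\mathbb{R})$ would not change this
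space. The double coset is compact, so $\calA_F^{K^p}$ is a Banach space for
the sup norm. The Hecke algebra
\[ \TT_\abs:=\ZZ[K^p\bs G/K^p] \]
acts on it, and also on the $\QQ_p$-Banach space $\Mp$ of $p$-adic modular
forms of Serre and Katz (Definition \ref{def.p-adic}).

Serre \cite{serre} showed that the mod $p$ analogs of these two spaces contain
the same Hecke eigensystems, and asked what happens $p$-adically. Howe
\cite{howe} gave an answer using the perfectoid modular curve. The purpose of
this note is to prove Howe's theorem with the classical theory of modular
curves of level prime to $p$.

\subsection{Howe's spectral correspondence}
If a ring $\TT'$ acts on a Banach space $V$ by bounded operators, let
$\TT'^\wedge_V$ denote the closure of its image in the bounded operators on
$V$, for the topology of pointwise convergence.

\begin{maintheorem}[{Howe \cite[Theorem A]{howe}}]\label{thm.main}
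Let $p$ be any prime, $K^p\leq G$ any compact open subgroup, and $\TT'$ any
subalgebra of $\TT_\abs$, commutative or not. There is a unique isomorphism of
topological $\ZZ_p$-algebras
\[ \TT'^\wedge_{\calA^{K^p}_{\QQ_p}}\cong\TT'^\wedge_{\Mp} \]
compatible with the maps from $\TT'$.
\end{maintheorem}

\subsection{Density at level prime to $p$}
Let $M_k^{K^p}$ be the space of classical modular forms over $\QQ_p$ of weight
$k$ and level $\GL_2(\ZZ_p)K^p$. By a theorem of Katz, these spaces embed in
$\Mp$ with dense sum. We show that they also embed with dense span on the
quaternionic side. Put $W=W(\Fpbar)$ and $L=W[1/p]$.

\begin{maintheorem}\label{thm.dense}
There is a $\TT_\abs$-equivariant homomorphism of $\QQ_p$-algebras
\[ \ev:\bigoplus_{k\geq0}M_k^{K^p}\longrightarrow\calA_L^{K^p} \]
which is injective on each summand and whose image spans a dense $L$-subspace.
\end{maintheorem}

Theorem \ref{thm.main} follows because both completions can now be computed on
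the spaces $M_k^{K^p}$.

Here is the idea of the proof. Take a supersingular elliptic curve over
$\Fpbar$, a lift $\calG/W$ of its $p$-divisible group, and an invariant
differential on $\calG$. By the Serre--Tate theorem, each point of the
quaternionic double coset determines an elliptic curve over $W$ with a level
structure and a differential, and we evaluate modular forms there. \emph{In
characteristic zero, an automorphism of a one-dimensional formal group that
fixes a nonzero invariant differential is the identity.} It follows that
distinct points give distinct triples. Modular forms distinguish such triples,
so the Stone--Weierstrass theorem applies.

\begin{example}
In level one the ring of modular forms is $\QQ_p[c_4,c_6]$. Theorem
\ref{thm.dense} then says that every quaternionic automorphic form of tame
level one is a uniform limit of polynomials over $L$ in the two functions
$\ev(c_4)$ and $\ev(c_6)$.
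\end{example}

\subsection{Earlier work}

\subsubsection{Work of Howe}
The closest work is \cite{howe}, which contains the only earlier proof we know
of Theorem \ref{thm.main} in full. We take from it the strategy of comparing
Hecke algebras through an injective evaluation map with dense image, as well as
the use of Serre--Tate lifts to define that map. Indeed, $\ev$ is an elementary
version of the restriction to level $\GL_2(\ZZ_p)$ of the map in
\cite[\S\S5.5--5.6]{howe}, which in turn lifts Serre's evaluation at
supersingular curves.

The difference lies in the density statement and its proof. Howe realizes the
double coset as a fiber of the Hodge--Tate period map using
\cite{caraiani-scholze}, extends functions from that fiber using
\cite{bhatt-scholze}, and approximates the extensions by modular forms using
the fake Hasse invariants of \cite{scholze-torsion}. The resulting forms have
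arbitrarily deep level at $p$. A second argument is therefore needed to return
to level prime to $p$; it uses the Eichler--Shimura isomorphism and Emerton's
density theorem for completed cohomology \cite{emerton-lg}. (The last remark of
\cite{howe} proposes another route for this second step; see also
\cite{howe-kirillov}.) Our contribution is to observe that forms of level prime
to $p$ already separate points. This replaces the first argument by
Stone--Weierstrass and removes the need for the second. We do not reprove the
further comparisons in \cite[\S5.7]{howe}, which are not part of Theorem
\ref{thm.main}.

\subsubsection{Work using the classical correspondence}
Emerton \cite[3.3.2]{emerton-icm} had earlier obtained a version of Theorem
\ref{thm.main} localized at a suitable maximal ideal, from the classical
Jacquet--Langlands correspondence and Galois deformation theory. Related
transfers of completed Hecke algebras are due to Scholze
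\cite[Corollary 7.3]{scholze-lt} and Emerton--Pa\v{s}k\={u}nas
\cite{emerton-paskunas}. They approximate by forms that are supercuspidal at
$p$ and then apply the classical correspondence.

\subsection{Outline}
In \S\ref{s.prelim} we state what we need from Serre--Tate theory and prove two
lemmas from analysis. In \S\ref{s.modular} we recall classical and $p$-adic
modular forms, and include a proof of Katz's density theorem. None of this
material is new. Theorems \ref{thm.dense} and \ref{thm.main} are proved in
\S\ref{s.main}. No result of \cite{howe} is used.

\section{Preliminaries}\label{s.prelim}

\subsection{Notation and levels}\label{ss.levels}
We put $W_n=W/p^n$. The letter $N$ always denotes an integer $N\geq3$ prime to
$p$, and $K(N)\leq G$ is the principal congruence subgroup of level $N$. A
double coset $K^pgK^p$ acts on the $K^p$-invariants of a $G$-module by
$v\mapsto\sum_{h\in K^pgK^p/K^p}hv$. If $G$ preserves an ultrametric norm, then
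$\TT_\abs$ acts by operators of norm at most $1$.

Density statements need only be checked at the levels $K(N)$. To be precise,
let $U\to V$ be a map of $\QQ_p[G]$-modules, where $V$ is a normed space on
which $G$ acts isometrically, and choose $K(N)\leq K^p$. Averaging over
$K^p/K(N)$ is a continuous linear surjection $V^{K(N)}\to V^{K^p}$ that carries
the image of $U^{K(N)}$ into the image of $U^{K^p}$. So if the first image
spans a dense subspace of $V^{K(N)}$, the second spans a dense subspace of
$V^{K^p}$.

\subsection{Elliptic curves and their lifts}\label{ss.lifts}
A \emph{prime-to-$p$ quasi-isogeny} is an isomorphism in the category of
elliptic curves with homomorphisms tensored with $\ZZ_{(p)}$. Over $W$, $W_n$
or $\CC$, it induces isomorphisms of $p$-divisible groups, of modules of
invariant differentials, and of prime-to-$p$ Tate modules
\[ V^p(E):=\Big(\varprojlim_{p\nmid m}E[m]\Big)\otimes\QQ. \]
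Over these rings each such $E[m]$ is constant. Thus $V^p(E)$ is a free
$\Afp$-module of rank two, unchanged by base change between them. Over $W$ or
$W_n$, the invariant differentials of $E$ are those of $E[p^\infty]$.

\begin{theorem}[Serre--Tate, Drinfeld]\label{thm.serre-tate}\hfill
\begin{enumerate}
\item Let $R=W_n$ or $W$. The functor
$E\mapsto(E_{\Fpbar},E[p^\infty],\mathrm{id})$ is an equivalence from elliptic
curves over $R$ to triples $(\Ebar,\calG,\epsilon)$, where $\Ebar/\Fpbar$ is an
elliptic curve, $\calG/R$ is a $p$-divisible group, and
$\epsilon:\calG_{\Fpbar}\xrightarrow{\sim}\Ebar[p^\infty]$.
\item Let $\calG/W_n$ be a $p$-divisible group. There is an integer $c\geq0$
such that every element of $p^c\End(\calG_{\Fpbar})$ lifts to $\End(\calG)$.
\end{enumerate}
\end{theorem}

For $W_n$ see \cite[Theorem 1.2.1 and Lemma 1.1.3]{katz-st}. Part (1) for $W$
follows by passing to the limit, since formal elliptic curves and their
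homomorphisms are algebraizable. The equivalence is additive, so it remains an
equivalence after tensoring homomorphisms with $\ZZ_{(p)}$.

\subsection{The Stone--Weierstrass theorem}
The following is a case of a theorem of Dieudonn\'e and Kaplansky
\cite{dieudonne,kaplansky}.

\begin{lemma}\label{lem.sw}
Let $S$ be a compact space and $F=\QQ_p$ or $L$. A unital $F$-subalgebra
$R\subset\Cont(S,F)$ that separates points is dense.
\end{lemma}
\begin{proof}
We may assume $R$ is closed. Let $f\in R$ with $|f|\leq1$. Its reduction mod
$p$ takes finitely many values, which lie in some finite field $\FF_q$. So
$f^{q^m}$ converges uniformly to the Teichm\"uller lift $f_0$ of that
reduction, and $f_0$ is a locally constant element of $R$. Repeating this with
$(f-f_0)/p$, we obtain $f=\sum_{i\geq0}p^if_i$ with each $f_i\in R$ locally
constant. Hence the locally constant elements of $R$ separate points.

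The indicator function of a fiber of such an element is a polynomial in that
element. The clopen sets whose indicator functions lie in $R$ therefore form a
Boolean algebra that separates points. By compactness it contains all clopen
sets. So $R$ contains the locally constant functions, which are dense.
\end{proof}

\subsection{Completions of Hecke algebras}
Let a ring $T$ act on a Banach space $V$ over $\QQ_p$ or $L$ by linear
operators of norm at most $1$. The \emph{$V$-topology} on $T$ is the pullback
of the topology of pointwise convergence. It is translation invariant, and a
net $(t_j)$ tends to $0$ exactly when $t_jv\to0$ for all $v\in V$. The next
lemma plays the role of \cite[\S2.4]{howe}.

\begin{lemma}\label{lem.completion}\hfill
\begin{enumerate}
\item If a subset $U\subset V$ spans a dense subspace, then $t_j\to0$ in the
$V$-topology if and only if $t_ju\to0$ for all $u\in U$.
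\item The $V$-topology is a ring topology, and $T^\wedge_V$ is the Hausdorff
completion of $T$ for this topology.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The vectors $v$ with $t_jv\to0$ form a subspace. It is closed because
$|t_jv|\leq\max(|t_jv'|,|v-v'|)$.

(2) The operators of norm at most $1$ form a Hausdorff topological ring for
pointwise convergence, since for such operators
\[ |(ab-a_0b_0)v|\leq\max\big(|(b-b_0)v|,\,|(a-a_0)b_0v|\big). \]
This ring is complete, and closed among all bounded operators, because a
Cauchy net in it has a pointwise limit, which is linear of norm at most $1$.
The closure of the image of $T$ is therefore its Hausdorff completion.
\end{proof}

\section{Modular curves and modular forms}\label{s.modular}

The foundational facts recalled in this section can be found in
\cite{katz-mazur} and \cite{katz-congruences}; for the language of
quasi-isogenies see \cite[\S3]{deligne}. The actions of $G$ are normalized as
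in \cite{howe}.

\subsection{Classical modular forms}\label{ss.classical}
Let $Y_N/\ZZ_p$ be the smooth affine curve classifying elliptic curves with a
basis of the $N$-torsion, and let $X_N$ be its smooth compactification. The
modular line bundle $\omega$ is ample on $X_N$, and $Y_N$ is the locus where
the discriminant $\Delta\in H^0(X_N,\omega^{12})$ is invertible. The scheme
$P_N\to Y_N$ of bases of $\omega$ is thus affine, with coordinate ring
\begin{equation}\label{eq.ring}
\calO(P_N)=\bigoplus_{k\in\ZZ}H^0(Y_N,\omega^k)
=\Big(\bigoplus_{k\geq0}H^0(X_N,\omega^k)\Big)[1/\Delta].
\end{equation}
In particular, two points of $P_N(W)$ are equal as soon as every modular form
of level $N$ takes the same value at both.

For $R=W$, $W_n$ or $\CC$ (viewed as a $\ZZ_p$-algebra through any embedding),
$P_N(R)$ is the set of triples $(E,\eta K(N),\alpha)$ up to prime-to-$p$
quasi-isogeny. Here $E/R$ is an elliptic curve,
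$\eta:(\Afp)^2\xrightarrow{\sim}V^p(E)$, and $\alpha$ is a basis of the
invariant differentials. Omitting $\alpha$ describes $Y_N(R)$.

The group $G$ acts on
\[ M_k:=\varinjlim_N H^0(X_N,\omega^k)[1/p]
\quad\text{by}\quad(gf)(E,\eta,\alpha)=f(E,\eta g,\alpha). \]
We have $M_k^{K(N)}=H^0(X_N,\omega^k)[1/p]$, so $M_k^{K^p}$ is finite
dimensional over $\QQ_p$ for every $K^p$.

\subsection{The Igusa tower and $p$-adic modular forms}
Let $\mathfrak{X}_N$ be the open subset of the $p$-adic completion of $X_N$
where the Hasse invariant does not vanish. It is affine and contains the cusps.
Isomorphisms $\varphi:\widehat{\mathbb{G}}_m\xrightarrow{\sim}\widehat{E}$ form
a profinite \'etale $\ZZ_p^\times$-torsor $\Ig_N\to\mathfrak{X}_N$, defined at
the cusps by means of the Tate curve. The ring $\VV_N=\calO(\Ig_N)$ is
$p$-adically complete and $p$-torsion free. We write $\langle z\rangle$ for the
action of $z\in\ZZ_p^\times$ on it.

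\begin{definition}\label{def.p-adic}
Let $\VV=\varinjlim_N\VV_N[1/p]$, with unit ball $\varinjlim_N\VV_N$ and with
the isometric action of $G$ by change of level structure. We set
$\Mp:=\VV^{K^p}$. For $K^p=K(N)$ this is $\VV_N[1/p]$.
\end{definition}

The differential $\alpha_\can=(\varphi^{-1})^*(dt/t)$ trivializes $\omega$ on
$\Ig_N$. By descent, division by $\alpha_\can^k$ identifies
$H^0(\mathfrak{X}_N,\omega^k)$ with
\[ \VV_N[k]:=\{v\in\VV_N:\langle z\rangle v=z^kv
\text{ for all }z\in\ZZ_p^\times\}. \]
It gives $G$-equivariant maps $M_k\to\VV$, and modulo $p$ it sends the Hasse
invariant to $1$.

The next statement is Katz's \cite[Theorem 2.1]{katz-congruences}. It holds by
definition if one defines $p$-adic modular forms, following Serre, by
completing classical ones. We include a proof to make plain that no condition
on $p$ or $K^p$ is needed. The use of polynomial approximation along the Igusa
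tower follows Hida \cite[Chapter 8]{hida}.

\begin{proposition}[Katz]\label{prop.katz}
The maps $M_k^{K^p}\to\Mp$, $k\geq0$, are injective, and their images span a
dense subspace.
\end{proposition}
\begin{proof}
By \S\ref{ss.levels} we may take $K^p=K(N)$. A section of $\omega^k$ on $X_N$
that is not divisible by $p$ is nonzero on the ordinary locus, which is dense
in the special fiber. This gives injectivity.

\emph{Each $v\in\VV_N[k]$ is a limit of classical forms.} By ampleness, some
positive power of the Hasse invariant lifts to $H\in H^0(X_N,\omega^r)$. Fix
$n$. For all large $m$, the section $H^mv\alpha_\can^k \bmod p^n$ extends to
$X_N\otimes\ZZ/p^n$, and $H^1(X_N,\omega^{k+rm})=0$. It therefore lifts to a
form $f\in H^0(X_N,\omega^{k+rm})$. If also $p^{n-1}\mid m$, then $H^m$ maps to
$1$ in $\VV_N/p^n$, so $f$ maps to $v$ modulo $p^n$.

\emph{The spaces $\VV_N[k]$, $k\geq0$, span a dense subspace.} Let $Q_d$ be the
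module of functions $\ZZ_p^\times\to\ZZ_p$ given by polynomials over $\QQ_p$ of
degree at most $d$. It is finite free over $\ZZ_p$, stable under translation,
and saturated in $\Cont(\ZZ_p^\times,\ZZ_p)$. Lemma \ref{lem.sw} gives
$\bigcup_dQ_d/p=\Cont(\ZZ_p^\times,\FF_p)$. We view elements of
$\VV_N\otimes Q_d$ as functions $\Phi:\ZZ_p^\times\to\VV_N$, and let
$a\in\ZZ_p^\times$ act by $(a\Phi)(z)=\langle a\rangle\Phi(a^{-1}z)$. The ring
$\VV_N/p$ is a union of finite \'etale Galois extensions of
$\calO(\mathfrak{X}_N)/p$ with groups $(\ZZ/p^m)^\times$, and the action is
semilinear. Galois descent (the additive Hilbert 90) therefore gives
\[ H^1_{\mathrm{cont}}\big(\ZZ_p^\times,(\VV_N/p)\otimes Q_d\big)=0. \]
Hence invariants of $\VV_N\otimes Q_d$ modulo $p^n$ lift to invariants modulo
$p^{n+1}$, and in the limit to invariants of $\VV_N\otimes Q_d$ itself.

Now let $v\in\VV_N$. The function $z\mapsto\langle z\rangle v\bmod p$ is
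locally constant, so it lies in $(\VV_N/p)\otimes Q_d$ for some $d$, and it is
invariant. Lift it to an invariant $\Phi$, and write
$\Phi(z)=\sum_{k=0}^dz^kv_k$ with $v_k\in\VV_N[1/p]$. Comparing coefficients in
$\Phi(az)=\langle a\rangle\Phi(z)$ shows that $v_k\in\VV_N[k][1/p]$. Moreover
$v-\sum_kv_k=v-\Phi(1)$ lies in $p\VV_N$. Iterating approximates $v$ modulo any
power of $p$.
\end{proof}

\section{The spectral $p$-adic correspondence}\label{s.main}

\subsection{The quaternionic coset}
Fix a supersingular elliptic curve $\Ebar/\Fpbar$. By Deuring's theorem,
$\End(\Ebar)\otimes\QQ\cong D$ (see \cite[Chapter 42]{voight}), so we may
regard $\calO=\End(\Ebar)$ as an order in $D$. The ring
$\calO_p=\calO\otimes\ZZ_p$ acts faithfully on $\Ebar[p^\infty]$. By
Skolem--Noether we can choose
\[ \eta_0:(\Afp)^2\xrightarrow{\sim}V^p(\Ebar) \]
so that the action of $D$ on $V^p(\Ebar)$ induces the isomorphism
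$D\otimes\Afp\cong M_2(\Afp)$ fixed in the introduction. Put
\[ \Gamma:=(\calO\otimes\ZZ_{(p)})^\times=D^\times(\QQ)\cap\calO_p^\times. \]
This is the group of prime-to-$p$ self-quasi-isogenies of $\Ebar$. Since
$D^\times(\QQ)$ is dense in $D^\times(\QQ_p)$ and $\calO_p^\times$ is open,
inclusion induces a $G$-equivariant homeomorphism
\[ \Gamma\bs(\calO_p^\times\times G)\xrightarrow{\sim}
D^\times(\QQ)\bs D^\times(\Af). \]
Thus $\calA_L^{K(N)}=\Cont(S_N,L)$, where
\[ S_N:=\Gamma\bs\big(\calO_p^\times\times G/K(N)\big). \]
The space $S_N$ is compact, because by finiteness of class numbers it is a
finite union of $\calO_p^\times$-orbits.

\subsection{Embedding the coset in the moduli space}
Lift $\Ebar$ to $W$ in any way, for instance by lifting a Weierstrass equation.
Let $\calG$ be the $p$-divisible group of the lift, so that
$\calG_{\Fpbar}=\Ebar[p^\infty]$, and fix a basis $\alpha$ of its invariant
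differentials.

For $u\in\calO_p^\times$, Theorem \ref{thm.serre-tate}(1) applied to the triple
$(\Ebar,\calG,u)$ gives a lift $E_u/W$ of $\Ebar$ and an isomorphism
\[ \iota_u:\calG\xrightarrow{\sim}E_u[p^\infty]
\quad\text{that reduces to }u. \]
Let $\alpha_u$ be the differential on $E_u$ with $\iota_u^*\alpha_u=\alpha$.
Since $V^p(E_u)=V^p(\Ebar)$, we can define
\[ x_N:\calO_p^\times\times G/K(N)\longrightarrow P_N(W),\qquad
x_N(u,g)=(E_u,\eta_0gK(N),\alpha_u). \]
We give $P_N(W)=\varprojlim_nP_N(W_n)$ the inverse limit topology, each
$P_N(W_n)$ being discrete.

\begin{proposition}\label{prop.embedding}
The map $x_N$ induces a continuous injection $S_N\hookrightarrow P_N(W)$.
\end{proposition}
\begin{proof}
\emph{Invariance under $\Gamma$.} For $\gamma\in\Gamma$, the isomorphism
$\iota_{\gamma u}\iota_u^{-1}$ reduces to $\gamma$. By Theorem
\ref{thm.serre-tate}(1) it comes from a prime-to-$p$ quasi-isogeny
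$E_u\to E_{\gamma u}$ lifting $\gamma$. This quasi-isogeny matches $\alpha_u$
with $\alpha_{\gamma u}$ and $\eta_0g$ with $\eta_0\gamma g$. Hence
$x_N(\gamma u,\gamma g)=x_N(u,g)$.

\emph{Injectivity.} Suppose $x_N(u,g)=x_N(v,h)$. Then there is a prime-to-$p$
quasi-isogeny $\phi:E_u\to E_v$ with $\phi^*\alpha_v=\alpha_u$ whose reduction
$\gamma\in\Gamma$ satisfies $\gamma gK(N)=hK(N)$. The automorphism
\[ \theta=\iota_v^{-1}\circ\phi\circ\iota_u \]
of $\calG$ fixes $\alpha$. As $\Ebar$ is supersingular, $\calG$ is connected,
so we may regard it as a one-dimensional formal group over $W$
\cite[\S2.2]{tate}. Choose a coordinate $t$ and write $\alpha=d\lambda$ with
$\lambda\in tL[[t]]$. Integrating $\theta^*\alpha=\alpha$ gives
$\lambda(\theta(t))=\lambda(t)$. Since $\lambda'(0)\neq0$, the series $\lambda$
is invertible under composition, and so $\theta=1$. Reducing modulo $p$ gives
$v=\gamma u$. Thus $(u,g)$ and $(v,h)$ define the same point of $S_N$.

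\emph{Continuity.} Fix $n$, and take $c$ as in Theorem
\ref{thm.serre-tate}(2) for $\calG_{W_n}$. Every $w\in1+p^{n+c}\calO_p$ lifts
to an endomorphism $\tilde w=1+p^nb$ with $b\in\End(\calG_{W_n})$. This is an
automorphism, since $p^nb$ is nilpotent on each $\calG[p^m]$. It fixes
$\alpha$, since $p^n=0$ in $W_n$. Over $W_n$, the isomorphism
\[ \iota_{uw}\circ\tilde w^{-1}\circ\iota_u^{-1}:
E_u[p^\infty]\longrightarrow E_{uw}[p^\infty] \]
therefore matches $\alpha_u$ with $\alpha_{uw}$, and it reduces to the
identity. By Theorem \ref{thm.serre-tate}(1) it comes from an isomorphism
$E_u\cong E_{uw}$ over $W_n$ lifting the identity of $\Ebar$. Hence $x_N(u,g)$
and $x_N(uw,g)$ agree in $P_N(W_n)$. As $G/K(N)$ is discrete, this proves
continuity.
\end{proof}

\begin{remark}
The injectivity argument fails in characteristic $p$: the maximal pro-$p$
subgroup of $\calO_p^\times$ fixes the differentials of $\Ebar$. This is why
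Serre's evaluation map sees only a finite quotient of $S_N$, whereas its lift
to $W$ sees all of $S_N$.
\end{remark}

\subsection{Evaluating modular forms}

\begin{proof}[Proof of Theorem \ref{thm.dense}]
For $f\in M_k$ and $(u,g)\in\calO_p^\times\times G$, set
\[ \ev(f)(u,g):=f(E_u,\eta_0g,\alpha_u)\in L. \]
If $f$ has level $N$, then $f\in\calO(P_N)[1/p]$ is a continuous function on
$P_N(W)$ and $\ev(f)=f\circ x_N$. So $\ev(f)\in\calA_L^{K(N)}$ by Proposition
\ref{prop.embedding}. The formula shows that
\[ \ev:\bigoplus_{k\geq0}M_k\longrightarrow\bigcup_N\calA_L^{K(N)} \]
is a homomorphism of $\QQ_p$-algebras and that $\ev(hf)(u,g)=\ev(f)(u,gh)$ for
$h\in G$. It is thus $G$-equivariant, and $\TT_\abs$-equivariant on
$K^p$-invariants.

\emph{Density.} By \eqref{eq.ring}, modular forms of level $N$ separate the
points of $P_N(W)$. By Proposition \ref{prop.embedding}, their images under
$\ev$ separate the points of $S_N$. The $L$-span of these images is a unital
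subalgebra of $\Cont(S_N,L)$, so it is dense by Lemma \ref{lem.sw}. Density for
arbitrary $K^p$ follows from \S\ref{ss.levels}.

\emph{Injectivity.} Suppose $f\in M_k^{K(N)}$ and $\ev(f)=0$. Choose a field
embedding $L\hookrightarrow\CC$, and write
$E_1\otimes_W\CC\cong\CC/(\ZZ+\ZZ\tau)$ with $\tau$ in the upper half plane. As
$g$ runs through $G$, $\eta_0g$ runs through all bases of $V^p(E_1)$. So $f$
vanishes at every point of $Y_N(\CC)$ whose elliptic curve is prime-to-$p$
quasi-isogenous to $E_1\otimes_W\CC$. This includes the curves
$\CC/(\ZZ+\ZZ(\tau+a))$ for $a\in\ZZ_{(p)}$, with any level structure, because
their lattices all have the same $\ZZ_{(p)}$-span.

Each component of $Y_N(\CC)$ is uniformized by the upper half plane, with $z$
mapping to $\CC/(\ZZ+\ZZ z)$ and some level structure. The pullback of $f$ is a
holomorphic function vanishing on $\tau+\ZZ_{(p)}$, which accumulates at
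$\tau$. Hence $f$ vanishes on every component, and $f=0$.
\end{proof}

\subsection{Comparing the completed Hecke algebras}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For a net $(t_j)$ in $\TT'$, consider the condition that $t_j\to0$ pointwise on
each of the following:
\begin{enumerate}
\item[(a)] $\calA^{K^p}_{\QQ_p}$;
\item[(b)] $\calA^{K^p}_L$;
\item[(c)] all of the finite dimensional $\QQ_p$-vector spaces $M_k^{K^p}$,
$k\geq0$;
\item[(d)] $\Mp$.
\end{enumerate}
We show that these conditions are equivalent by applying Lemma
\ref{lem.completion}(1) three times. The $L$-span of $\calA^{K^p}_{\QQ_p}$
contains the locally constant functions, so it is dense in $\calA^{K^p}_L$;
this gives (a)$\iff$(b). An injective linear map from a finite dimensional
$\QQ_p$-vector space to a normed space is a homeomorphism onto its image. Hence
Theorem \ref{thm.dense} gives (b)$\iff$(c), and Proposition \ref{prop.katz}
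gives (c)$\iff$(d).

Thus $\calA^{K^p}_{\QQ_p}$ and $\Mp$ induce the same topology on $\TT'$. By
Lemma \ref{lem.completion}(2), both completed Hecke algebras are the Hausdorff
completion of $\TT'$ for this topology. The resulting isomorphism of
topological rings is unique because the image of $\TT'$ is dense, and it is
$\ZZ_p$-linear because it is additive and continuous.
\end{proof}

\end{document}
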